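# Convergence of the tree-level S-matrix of Einstein gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tree-level S-matrix of Einstein gravity on Minkowski spacetime of dimension $D\geq 5$, the range in which it is free of infrared divergences. We prove that on wave packets decaying exponentially in the energy the $N$-graviton amplitudes are $O(C^NN!)$, so that the sum of all trees converges for small wave packets. The sum is the action of a complex Ricci-flat metric with prescribed positive frequency part in the past and negative frequency part in the future. This metric is locally unique in the harmonic gauge, and it is allowable in the sense of Kontsevich and Segal on a suitable contour.

## 1. Introduction and summary

### 1.1. Introduction

The tree-level S-matrix of a field theory has a classical description, which goes back to [De, BB, AFS]. One prescribes the positive frequency part of the field in the remote past and its negative frequency part in the remote future. One then solves the field equations and evaluates the action on the solution. The result is the generating functional of the connected tree amplitudes. The solution is complex, and is the saddle point of the path integral between two coherent states. A recent account for gravity is [IKMM].

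For gravity this description has remained a statement about formal power series. The coefficients are computed by recursions [BG, GJ], and in four dimensions they were rigorously characterized as rational functions of the momenta by Nützi and Reiterer [NR], who raise the question of their relation to actual solutions of the Einstein equations. As far as we know, both the *convergence* of the series and the *existence of the saddle point* have been open. The closest results are the following.

The self-dual sector in four dimensions is integrable and can be treated by twistor methods [Pe, RS]. Among stationary expansions, the one of the Schwarzschild metric was summed in [DL], and the one of the Kerr metric is studied in [DLLR].

For *semilinear* wave equations, the problem with the above boundary conditions, called the *Feynman problem*, was solved for small data by Gell-Redman, Haber and Vasy [GHV].

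The Einstein equations are quasilinear. Each vertex carries two derivatives while the propagator gains only one, so the iteration loses a derivative at every step. In the Cauchy problem this is repaired by energy estimates for the perturbed metric. Here that metric is complex and its wave operator is not hyperbolic. A Cauchy–Kovalevskaya argument does not apply directly either, because the data are given at both ends of time.

In this paper we prove convergence and existence in all dimensions $D\geq5$. In four dimensions the terms of the series are already infrared divergent, see Remark 1.4.

#### 1.1.1. Einstein equations in the harmonic gauge

Let $\eta$ be the Minkowski metric on $\mathbb R^D$, where $D=n+1$. We write $x=(t,\mathrm x)$ and $\Box=-\partial_t^2+\Delta$. A complex metric $g$ close to $\eta$ is parametrized by the complex symmetric tensor $u$ such that
$$\sqrt{-\det g}\;g^{\mu\nu}=\eta^{\mu\nu}+u^{\mu\nu}. \tag{1.1}$$
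The *harmonic gauge* condition is the vanishing of $W^\nu:=\partial_\mu u^{\mu\nu}$. We use the standard gauge-fixed Lagrangian [CLR]
$$\mathcal L=2\sqrt{-\det g}\;g^{\mu\nu}\big(\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\nu\alpha}-\Gamma^\alpha_{\mu\nu}\Gamma^\beta_{\alpha\beta}\big)-W_\nu W^\nu . \tag{1.2}$$
Up to a divergence it equals $-\frac12(\partial_\mu u|\partial^\mu u)+\mathcal L_{\rm int}$, where $\mathcal L_{\rm int}$ collects the terms of degree at least three and
$$(u|v):=u^{\mu\nu}v_{\mu\nu}-\tfrac1{D-2}\operatorname{tr}u\operatorname{tr}v .$$
Its Euler–Lagrange equation is $-\Box u=J(u)$, where $J$ is defined by $\delta\int\mathcal L_{\rm int}\,dx=\int(\delta u|J(u))\,dx$.

#### 1.1.2. Feynman data

Let $\omega=(-\Delta)^{1/2}$ and $\|f\|_{\dot H^s}=\|\omega^sf\|_{L^2(\mathbb R^n)}$. A *free wave* is a field
$$\phi(t)=e^{-it\omega}f^++e^{it\omega}f^-,\qquad f^\pm\in\dot H^{1/2}.$$
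It is *transverse* if $\partial_\mu\phi^{\mu\nu}=0$. The *Feynman propagator*
$$GF(t)=\frac{i}{2\omega}\int_{\mathbb R}e^{-i\omega|t-s|}F(s)\,ds \tag{1.3}$$
maps $L^1(\mathbb R;\dot H^{-1/2})$ to $L^\infty(\mathbb R;\dot H^{1/2})$, is symmetric, and satisfies $-\Box G=1$.

We say that $u$ has *Feynman data* $\phi$ if $u=\phi+GF$ on $\mathbb R^D$ for some $F\in L^1(\mathbb R;\dot H^{-1/2})$. Then $F=-\Box u$, and $u$ is asymptotic to free waves as $t\to\pm\infty$. The incoming one has positive frequency part $f^+$, and the outgoing one has negative frequency part $f^-$.

#### 1.1.3. Tree amplitudes

The Feynman problem is the equation
$$u=\phi+GJ(u). \tag{1.4}$$
Its formal solution $\sum_ku_k$ is given by the *tree recursion*
$$u_1=\phi,\qquad J_k=\text{coefficient of }\lambda^k\text{ in }J\Big(\sum_{j<k}\lambda^ju_j\Big),\qquad u_k=GJ_k\quad(k\geq2). \tag{1.5}$$
For $N\geq3$, the *tree amplitude* $\mathcal M_N$ is the symmetric $N$-linear form on free waves such that
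$$\mathcal M_N(\phi,\dots,\phi)=(N-1)!\int_{\mathbb R^D}(\phi|J_{N-1})\,dx. \tag{1.6}$$
Unfolding (1.5) gives the usual sum over connected Feynman trees with $N$ labelled legs [BB, BG]. It is part of our result that (1.5) and (1.6) make sense at every order, without any restriction on the directions of the momenta.

The *action* of a solution of (1.4), with the contribution of the free wave removed, is
$$S(\phi)=\int_{\mathbb R^D}\Big(\mathcal L_{\rm int}(u)+\tfrac12\big(u-\phi\,\big|\,\Box(u-\phi)\big)\Big)dx. \tag{1.7}$$

### 1.2. Main results

We denote by $Z$ any of the vector fields $\partial_\mu$, $\Omega_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$, $x^\mu\partial_\mu$, and by $Z^I$ a product of $|I|$ of them. For $\sigma>0$ we set $|\phi|_\sigma=\sum_\pm\|e^{\sigma\omega}f^\pm\|_{\dot H^{1/2}}$. The Banach space $\mathcal F_\sigma$ of *wave packets* consists of the $\phi$ such that $Z^I\phi$ is a free wave for $|I|\leq 2D$ and
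$$\|\phi\|_\sigma:=\sum_{|I|\leq2D}|Z^I\phi|_\sigma<\infty .$$
It contains the Gaussian wave packets and all those with $\hat f^\pm\in C_{\rm c}^\infty(\mathbb R^n\setminus\{0\})$.

Let $r=|\mathrm x|$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$$q=\langle|t|-r\rangle,\qquad p=\tfrac{n-1}2-\tfrac18 .$$
We denote by $\mathcal B_\sigma$ the Banach space of holomorphic fields on the tube $\mathcal T_\sigma=\{x+iy:|y|<\sigma/5\}$ such that
$$\|u\|_{\mathcal B_\sigma}:=\sum_{|\alpha|\leq2}\ \sup_{x+iy\in\mathcal T_\sigma}\langle x\rangle^pq(x)^{|\alpha|}|\partial^\alpha u(x+iy)|<\infty .$$

**Theorem 1.1.** *Let $D\geq5$ and $\sigma>0$. There exist $\epsilon,\delta,C>0$ such that the following holds for every transverse $\phi\in\mathcal F_\sigma$ with $\|\phi\|_\sigma<\epsilon$.*

1. *There is a unique $u\in\mathcal B_\sigma$ with $\|u\|_{\mathcal B_\sigma}<\delta$ and Feynman data $\phi$ such that $\mathrm{Ric}(g)=0$ and $W=0$.*
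2. *The recursion (1.5) is well defined, $\|u_k\|_{\mathcal B_\sigma}\leq C^k\|\phi\|_\sigma^k$, and $u=\sum_ku_k$ in $\mathcal B_\sigma$.*
3. *There is a bounded increasing function $\Theta$, independent of $\phi$, such that the restriction of $g$ to the contour $\{(t-i\Theta(t),\mathrm x)\}$ is an allowable complex metric in the sense of [KS].*

Allowability, recalled in Subsect. 6.3, was proposed by Witten [Wi] as a criterion for admissible saddle points of the gravitational path integral.

**Theorem 1.2.** *Let $D\geq5$ and $\sigma>0$.*

1. *There is $C>0$ such that for all $N\geq3$ and $\phi_1,\dots,\phi_N\in\mathcal F_\sigma$,*
$$|\mathcal M_N(\phi_1,\dots,\phi_N)|\leq C^NN!\prod_{j=1}^N\|\phi_j\|_\sigma .$$
2. *For $\phi$ and $u$ as in Thm. 1.1 the integral (1.7) converges absolutely, and*
$$S(\phi)=\sum_{N\geq3}\frac1{N!}\mathcal M_N(\phi,\dots,\phi),$$
*the series being absolutely convergent.*
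3. *Let $\psi^{\mu\nu}=\partial^\mu Y^\nu+\partial^\nu Y^\mu-\eta^{\mu\nu}\partial_\alpha Y^\alpha$, where the components of $Y$ and $\psi$ are in $\mathcal F_\sigma$. Then $\mathcal M_N(\psi,\phi_2,\dots,\phi_N)=0$ for all transverse $\phi_j\in\mathcal F_\sigma$.*

**Remark 1.3.** With Newton's constant $G_{\rm N}$ restored, the amplitude for canonically normalized gravitons is $(32\pi G_{\rm N})^{N/2-1}\mathcal M_N$. On the wave packet $\ell^{1-D/2}\phi(\cdot/\ell)$, which has the same one-particle norm as $\phi$, scaling and Thm. 1.2 bound it by $C_\phi^NN!\,(G_{\rm N}\ell^{2-D})^{N/2-1}$. We do not prove a matching lower bound.

**Remark 1.4.** For $D=4$ the Coulomb pole of the four-point amplitude is not integrable over the scattering angle. The recursion (1.5) also leaves the domain of $G$ at its first step. Indeed, let $\phi\neq0$ be a real transverse traceless wave with $\hat f^\pm\in C_{\rm c}^\infty(\mathbb R^3\setminus\{0\})$ and $\phi^{0\mu}=0$. Then $\int J_2^{00}\,d\mathrm x$ is a non-zero multiple of its energy. Testing $J_2$ against a cutoff $\chi(\mathrm x/t)$ gives $\|J_2(t)\|_{\dot H^{-1/2}}\geq c/t$ for large $t$. We do not consider infrared-dressed amplitudes.

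### 1.3. Summary of the construction

#### 1.3.1. A bounded Wick rotation

We replace $t$ by $t-i\Theta(t)$, where $\theta=\Theta'>0$. On this contour $\Box$ is elliptic, and the Feynman propagator gains two derivatives at the price of a factor $\theta^{-1}$. The quasilinear terms become a perturbation as soon as $|u|\ll\theta$.

An ordinary Wick rotation, with $\theta$ constant, is impossible because the wave packets extend only to a strip. Thus $\theta$ must be integrable. Waves decay like $|t|^{-(D-2)/2}$, so the two requirements are compatible exactly when $D\geq5$. The linear estimates are proved in Sect. 3, and the non-linear problem is solved on the contour in Sect. 4.

The technique of Wick rotating only a flat model, in order to turn frequency conditions into an elliptic problem, is used for linear equations in [GHV] and [GMW]. Complex time contours for coherent state saddle points appear in [RST]. Duchon and Robert [DR] solved a quasilinear problem, for vortex sheets, by a contraction which integrates some modes forward and the others backward. We obtain decay by Klainerman's vector field method [Kl].

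#### 1.3.2. Return to real time and gauge condition

In Sect. 5 we translate the data by complex vectors, as in the parameter trick for parabolic equations [An]. This shows that the solution is holomorphic in a tube containing real Minkowski spacetime, where its Taylor coefficients are the real time trees. In Sect. 6 the bounds on the amplitudes follow from Cauchy's inequalities, and the gauge condition from the Bianchi identity.

### 1.4. Notation

From now on $n\geq4$, so that $p\geq\frac{11}8$, and $\sigma$ is fixed. Constants may depend on $D$, $\sigma$ and the Lagrangian. Indices are moved with $\eta$, except on $g$. We set
$$m=2D,\qquad\rho=\sigma/5,\qquad w=\langle x\rangle^{1/8}q^{1/2},\qquad Q(\zeta)=\eta_{\mu\nu}\zeta^\mu\zeta^\nu,$$
and abbreviate $L^a(\mathbb R_t;E)$ by $L^aE$. A hat denotes the Fourier transform in $\mathrm x$.

We fix cutoffs $\chi_R=\chi_0(t/R)\chi_0(r/R)$ for $R\geq1$, where $\chi_0\in C_{\rm c}^\infty(\mathbb R)$ equals $1$ near $0$.

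A locally bounded map with values in one of our function spaces is holomorphic if its pairings with test functions are, because these pairings determine the norm.

## 2. Two-derivative Lagrangians

In this section we isolate the structure of (1.2) on which the estimates depend.

### 2.1. Hypothesis on the Lagrangian

Let the fields take values in a finite dimensional complex vector space $V$, equipped with a non-degenerate symmetric bilinear form $(\cdot|\cdot)$ and an auxiliary norm $|\cdot|$.

**Hypothesis 2.1.** *The Lagrangian is $-\frac12(\partial_\mu u|\partial^\mu u)+\mathcal L_{\rm int}$, where $\mathcal L_{\rm int}$ is a quadratic form in $\partial u$ whose coefficients are holomorphic functions of $u$ near $0$ and vanish at $u=0$.*

The definitions of $J$, $\mathcal F_\sigma$, $\mathcal B_\sigma$ and (1.3)–(1.7) carry over. We have
$$J(u)=\partial_\mu A^\mu(u)+B(u),\qquad A(u)=a(u)\partial u,\qquad B(u)=b(u)(\partial u,\partial u),$$
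with $a,b$ holomorphic near $0$ and $a(0)=0$. Expanding $a$ and $b$ we get
$$A(u)=\sum_{k\geq2}A_k(u,\dots,u),\qquad B(u)=\sum_{k\geq2}B_k(u,\dots,u),$$
where $A_k,B_k$ are $k$-linear with constant coefficients and
$$\begin{aligned}|A_k(v_1,\dots,v_k)|&\leq C^k|\partial v_1||v_2|\cdots|v_k|,\\ |B_k(v_1,\dots,v_k)|&\leq C^k|\partial v_1||\partial v_2||v_3|\cdots|v_k|.\end{aligned} \tag{2.1}$$

### 2.2. The Einstein Lagrangian

Let $Tu=u-\frac1{D-2}(\operatorname{tr}u)\eta$. Then $T$ is invertible and $(u|v)=u^{\mu\nu}(Tv)_{\mu\nu}$. Solving (1.1) gives
$$g=\big(-\det(\eta+u)\big)^{1/(D-2)}(\eta+u)^{-1}=\eta-Tu+O(u^2),$$
which is holomorphic in $u$. So (1.2) is a quadratic form in $\partial u$ with holomorphic coefficients.

The first term of (1.2) differs by a divergence from $2\sqrt{-\det g}$ times the scalar curvature. By the Palatini identity, the variational derivative of (1.2) with respect to $u^{\mu\nu}$ is therefore $2\mathrm{Ric}_{\mu\nu}+\partial_\mu W_\nu+\partial_\nu W_\mu$. By the usual formula for the linearized Ricci tensor, its linear part is $\Box Tu$. Hence Hypothesis 2.1 holds, after dropping a divergence from the quadratic part, and
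$$\big(T(\Box u+J(u))\big)_{\mu\nu}=2\mathrm{Ric}(g)_{\mu\nu}+\partial_\mu W_\nu+\partial_\nu W_\mu . \tag{2.2}$$

**Remark 2.2.** Hypothesis 2.1 also holds for gravity coupled to scalars without potential and to abelian form fields in the Feynman gauge, with cubic Chern–Simons terms allowed. Thms. 5.4 and 6.1 below apply to these theories, for example to the bosonic sector of eleven-dimensional supergravity.

### 2.3. Decay of the source

Polar coordinates give, for $\beta\geq n-1$,
$$\int_{\mathbb R^n}\langle x\rangle^{-\beta}q^{-2}\,d\mathrm x\leq C\langle t\rangle^{n-1-\beta}.$$
Taking $\beta=4p$, $4p-\frac14$ and $3p$, and using $n\geq4$, we obtain
$$\begin{gathered}\|\langle x\rangle^{-2p}q^{-1}\|_{L^2(\mathbb R^n)}\leq C\langle t\rangle^{-5/4},\qquad \|w\langle x\rangle^{-2p}q^{-2}\|_{L^2(\mathbb R^n)}\leq C\langle t\rangle^{-9/8},\\ \langle x\rangle^{-3p}q^{-2}\in L^1(\mathbb R^D).\end{gathered} \tag{2.3}$$

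**Lemma 2.3.** *For $u$ in a small ball of $\mathcal B_\sigma$ we have, at all points $x+iy\in\mathcal T_\sigma$,*
$$q|A(u)|+q^2|B(u)|+q^2|J(u)|\leq C\langle x\rangle^{-2p},\qquad|\mathcal L_{\rm int}(u)|\leq C\langle x\rangle^{-3p}q^{-2}. \tag{2.4}$$
*These functions depend holomorphically on $u$ in the corresponding weighted supremum norms. Moreover $\|J(u)(\tau,\cdot)\|_{\dot H^{-1/2}}\leq C\langle\operatorname{Re}\tau\rangle^{-9/8}$ for $|\operatorname{Im}\tau|<\rho$, and $u\mapsto J(u)$ is holomorphic with values in $L^1\dot H^{-1/2}$.*

**Proof.** The term of degree $k$ in each of the four expansions satisfies the corresponding bound with constant $C^k\|u\|^k_{\mathcal B_\sigma}$. This proves the first two statements. The last ones follow from (2.3) and Lemma A.1. $\square$

## 3. The Feynman propagator on a complex contour

In this section we deform the time axis and prove the linear estimates.

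### 3.1. The contour

We set
$$\theta(t)=\theta_0\langle t\rangle^{-5/4},\qquad\Theta(t)=\int_0^t\theta(s)\,ds,\qquad z(t)=t-i\Theta(t),\qquad\gamma(x)=(z(t),\mathrm x),$$
where $\theta_0\in\,]0,1]$ is so small that $\sup|\Theta|<\rho$. Note that $1\leq|z'|\leq\sqrt2$.

Let $\tilde\partial_0=z'(t)^{-1}\partial_t$ and $\tilde\partial_j=\partial_j$ for $j\geq 1$. Let $\tilde Z$ be obtained from $Z$ by replacing $x,\partial$ with $\gamma(x),\tilde\partial$. Then $\tilde Z(u\circ\gamma)=(Zu)\circ\gamma$ for holomorphic $u$. The $\tilde\partial_\mu$ commute and $\tilde\partial_\mu\gamma^\nu=\delta_\mu^\nu$, so each $[\tilde Z,\tilde\partial_\mu]$ is a linear combination of the $\tilde\partial_\nu$ with constant coefficients.

The propagator on the contour is $\tilde G=\frac i{2\omega}(E_++E_-)$, where
$$E_\pm F(t)=\int_{\pm(t-s)>0}e^{\mp i\omega(z(t)-z(s))}F(s)z'(s)\,ds .$$
Differentiating these integrals we find
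$$\tilde\partial_0\tilde G=\tfrac12(E_+-E_-),\qquad\tilde\partial_0^2\tilde G=1-\omega^2\tilde G. \tag{3.1}$$

### 3.2. Commutation with vector fields

**Lemma 3.1.** *Let $e_Z=1$ for $Z=x^\mu\partial_\mu$ and $e_Z=0$ otherwise. Then $\tilde Z\tilde GF=\tilde G(\tilde Z+2e_Z)F$ for $F\in C_{\rm c}^\infty(\mathbb R^D)$.*

**Proof.** For $\operatorname{Re}\tau>0$, the operator $\omega^{-1}e^{-\tau\omega}$ is the convolution with $c_n(\tau^2+|\mathrm x|^2)^{-(n-1)/2}$, with the principal branch. This follows by integrating the Poisson kernel in $\tau$ and continuing analytically. We take
$$\tau=i\operatorname{sgn}(t-t')\big(z(t)-z(t')\big)=|\Theta(t)-\Theta(t')|+i|t-t'|$$
and obtain
$$\tilde GF(x)=\int K(x,x')F(x')z'(t')\,dx',\qquad K(x,x')=\tfrac i2c_n\,Q\big(\gamma(x)-\gamma(x')\big)^{-(n-1)/2}.$$

For $x,x'$ in a compact set we have $\operatorname{Re}\tau\geq c|t-t'|$. So $Q=\tau^2+|\mathrm x-\mathrm x'|^2$ stays in a sector $0\leq\arg Q\leq\pi-c'$, and $|Q|\geq c''|x-x'|^2$. Thus $K$ is smooth off the diagonal, with $K=O(|x-x'|^{1-n})$ and $\nabla K=O(|x-x'|^{-n})$. Both are locally integrable in dimension $n+1$, and we may differentiate and integrate by parts once.

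Since $Q$ is Lorentz invariant and homogeneous of degree $2$, we have $(\tilde Z_x+\tilde Z_{x'})K=-(n-1)e_ZK$. The transpose of $\tilde Z$ for the measure $z'(t)\,dx$ is $-\tilde Z-(n+1)e_Z$. These two identities give the lemma. $\square$

### 3.3. Linear estimates

For a field $v$, and a pair $(A,B)$ with $A=(A^0,\dots,A^n)$, we set
$$\begin{aligned}\|v\|_{\mathcal X^0}&=\|w^{-1}v\|_{L^\infty L^2}+\|\theta^{1/2}\tilde\partial v\|_{L^2L^2},\\ \|(A,B)\|_{\mathcal Y^0}&=\|\theta^{-1/2}A\|_{L^2L^2}+\|wB\|_{L^1L^2}.\end{aligned}$$
The Banach spaces $\mathcal X^j$ and $\mathcal Y^j$ are defined by summing these norms over the distributional derivatives $\tilde Z^I$, $|I|\leq j$.

The space $C_{\rm c}^\infty$ is dense in $\mathcal Y^j$. Indeed, $\partial_t\chi_R$ is supported where $|t|$ is comparable to $R$, so $\tilde\partial^\alpha\chi_R=O(R^{-|\alpha|})$. Hence for $|I|\geq1$ the functions $\tilde Z^I\chi_R$ are uniformly bounded and tend to $0$ pointwise. We can therefore truncate by $\chi_R$ and then mollify.

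**Proposition 3.2.**

1. *$\tilde G:L^1\dot H^{-1/2}\to\mathcal X^0\cap L^\infty\dot H^{1/2}$ is bounded.*
2. *For each $j\geq0$, the map $\mathcal G(A,B):=\tilde G(\tilde\partial_\mu A^\mu+B)$ extends from $C_{\rm c}^\infty$ to a bounded operator $\mathcal Y^j\to\mathcal X^j$.*
3. *$\tilde\partial_\mu\mathcal G=\mathcal G\tilde\partial_\mu$ on $\mathcal Y^1$.*

**Proof.** For $\lambda>0$ and a function $f$ of $t$, let
$$M_\lambda f(t)=\int_{\mathbb R}e^{-\lambda|\Theta(t)-\Theta(s)|}|f(s)|\,ds .$$
In the variable $\Theta$ this is the convolution of $e^{-\lambda|\cdot|}$ with $|f|/\theta$, extended by zero. The $L^1$, $L^2$ and $L^\infty$ norms of $e^{-\lambda|\cdot|}$ are $2\lambda^{-1}$, $\lambda^{-1/2}$ and $1$. Young's inequality gives
$$\lambda^{-1/2}\|M_\lambda f\|_{L^\infty}+\|\theta^{1/2}M_\lambda f\|_{L^2}\leq2\lambda^{-1/2}\|f\|_{L^1}, \tag{3.2}$$
$$\lambda^{1/2}\|M_\lambda f\|_{L^\infty}+\lambda\|\theta^{1/2}M_\lambda f\|_{L^2}\leq3\|\theta^{-1/2}f\|_{L^2}. \tag{3.3}$$

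Fix a frequency $\xi$ and set $\lambda=|\xi|$. The exponentials in $E_\pm$ have modulus $e^{-\lambda|\Theta(t)-\Theta(s)|}$. By (3.1) we get
$$\begin{aligned}|(\tilde\partial^\alpha\tilde GF)^\wedge|&\leq C\lambda^{|\alpha|-1}M_\lambda\hat F&&\text{for }|\alpha|\leq1,\\ |(\tilde\partial^\alpha\tilde GF)^\wedge|&\leq C\lambda M_\lambda\hat F+|\hat F|&&\text{for }|\alpha|=2.\end{aligned}$$
We apply (3.2), take the $L^2$ norm in $\xi$ and use Minkowski's inequality. This yields
$$\|\tilde GF\|_{L^\infty\dot H^{1/2}}+\|\theta^{1/2}\tilde\partial\tilde GF\|_{L^2L^2}\leq C\|F\|_{L^1\dot H^{-1/2}},$$
which proves (1) by Lemma A.1. In the same way (3.3) and $\theta\leq1$ give
$$\|\tilde\partial\tilde GA\|_{L^\infty\dot H^{1/2}}+\|\theta^{1/2}\tilde\partial^2\tilde GA\|_{L^2L^2}\leq C\|\theta^{-1/2}A\|_{L^2L^2}.$$
By Lemma 3.1 we have $\mathcal G(A,B)=\tilde\partial_\mu\tilde GA^\mu+\tilde GB$. Using both inequalities of Lemma A.1 we obtain (2) for $j=0$.

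By Lemma 3.1 and the commutation relations, $\tilde Z^I\mathcal G(A,B)=\mathcal G(A_I,B_I)$, where the components of $A_I$, resp. $B_I$, are linear combinations with constant coefficients of those of $\tilde Z^{I'}A$, resp. $\tilde Z^{I'}B$, for $|I'|\leq|I|$. This proves (2) for all $j$. Statement (3) follows from Lemma 3.1 by density. $\square$

## 4. The non-linear problem on the contour

In this section we solve the analog of (1.4) on the contour.

### 4.1. Multilinear estimates

Let $\mathcal N_k=(A_k,B_k)$ and $\mathcal N=(A,B)$, with $\partial$ replaced by $\tilde\partial$. We set
$$[v]=\sup_x\ \langle x\rangle^p\big(|v|+q|\tilde\partial v|\big).$$
By Lemma A.2 we have $[v]\leq C\|v\|_{\mathcal X^{n+1}}$.

**Lemma 4.1.** *For $k\geq2$ and any $l\in\{1,\dots,k\}$,*
$$\|\mathcal N_k(v_1,\dots,v_k)\|_{\mathcal Y^0}\leq C^k\|v_l\|_{\mathcal X^0}\prod_{j\neq l}[v_j], \tag{4.1}$$
$$\|\mathcal N_k(v_1,\dots,v_k)\|_{\mathcal Y^m}\leq C^k\prod_j\|v_j\|_{\mathcal X^m}. \tag{4.2}$$

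**Proof.** Let $e(v)=|v|+w|\tilde\partial v|$. Since $w\leq\langle x\rangle^{1/8}q$ and $p-\frac18\geq\frac54$, we have $e(v)\leq\theta_0^{-1}\theta\,[v]$. From (2.1), $k\geq2$ and $\theta\leq1$ we get
$$|A_k|+w|B_k|\leq C^kw^{-1}\prod_je(v_j)\leq C^k\,\theta\,w^{-1}e(v_l)\prod_{j\neq l}[v_j].$$
Since $\theta\in L^1(\mathbb R)$, we also have
$$\|(A_k,B_k)\|_{\mathcal Y^0}\leq C\big\|\theta^{-1/2}(|A_k|+w|B_k|)\big\|_{L^2L^2},\qquad\|\theta^{1/2}w^{-1}e(v_l)\|_{L^2L^2}\leq C\|v_l\|_{\mathcal X^0}.$$
Together these inequalities prove (4.1).

We now apply $\tilde Z^I$ with $|I|\leq m$. The Leibniz rule is valid since $\mathcal X^m\subset H^{m+1}_{\rm loc}$ and $m>D/2$. After commuting the $\tilde Z$ with $\tilde\partial$, it produces at most $Ck^m$ terms. Each is bounded as in (2.1), with $v_j$ replaced by $\tilde Z^{I_j}v_j$ and $\sum_j|I_j|\leq m$.

In each term choose $l$ with $|I_l|$ maximal. For $j\neq l$ we have $|I_j|\leq m/2=n+1$, hence $[\tilde Z^{I_j}v_j]\leq C\|v_j\|_{\mathcal X^m}$. The argument for (4.1) then gives (4.2). $\square$

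Let $\mathcal N'(v)$ be the linearization of $\mathcal N$ at $v$. Summing (4.1) over $k$ and using Prop. 3.2, we find $\delta_0>0$ such that if $[v],[v']\leq\delta_0$ and $h,\,v-v'\in\mathcal X^0$, then
$$\|\mathcal G\mathcal N'(v)h\|_{\mathcal X^0}\leq\tfrac12\|h\|_{\mathcal X^0},\qquad\|\mathcal G(\mathcal N(v)-\mathcal N(v'))\|_{\mathcal X^0}\leq\tfrac12\|v-v'\|_{\mathcal X^0}. \tag{4.3}$$

### 4.2. The solution map

**Proposition 4.2.** *There is a holomorphic map $U$ from a ball around $0$ in $\mathcal X^m$ to $\mathcal X^m$ such that*
$$U(\psi)=\psi+\mathcal G\mathcal N(U(\psi)),\qquad\|U(\psi)\|_{\mathcal X^m}\leq2\|\psi\|_{\mathcal X^m}.$$

**Proof.** By (4.2) and Prop. 3.2, $\mathcal G\mathcal N$ is a convergent power series from a ball of $\mathcal X^m$ to $\mathcal X^m$, without constant or linear term. We apply the holomorphic inverse function theorem to $v\mapsto v-\mathcal G\mathcal N(v)$. $\square$

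## 5. Return to real time

In this section we extend the solution from the contour to $\mathcal T_\sigma$, and we show that the extension solves (1.4).

### 5.1. Complex translations

For $\phi\in\mathcal F_\sigma$ and $a\in\mathbb C^D$ with $|a|<2\rho$, let $\phi_a(x)=\phi(\gamma(x)+a)$.

**Lemma 5.1.** *We have $\|\phi_a\|_{\mathcal X^m}\leq C\|\phi\|_\sigma$, and $a\mapsto\phi_a\in\mathcal X^m$ is holomorphic. Moreover $\mathcal F_\sigma\subset\mathcal B_\sigma$ continuously.*

**Proof.** Evaluating a free wave at points with imaginary part $y$, $|y|<3\rho$, multiplies $\hat f^\pm(\xi)$ by a factor of modulus at most $e^{3\sqrt2\rho|\xi|}$. Since $3\sqrt2\rho<\sigma$, the wave $\phi$ is holomorphic for $|y|<3\rho$, and
$$\|\phi_a\|_{L^\infty\dot H^{1/2}}+\|\tilde\partial\phi_a\|_{L^\infty L^2}\leq C|\phi|_\sigma .$$
By Lemma A.1 and $\theta\in L^1$ this gives $\|\phi_a\|_{\mathcal X^0}\leq C|\phi|_\sigma$.

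The coefficients of $Z$ are affine. So $\tilde Z^I\phi_a$ is a linear combination of the $(Z^{I'}\phi)_a$, $|I'|\leq|I|$, with coefficients polynomial in $a$. This proves the bound in $\mathcal X^m$. Holomorphy follows since $\phi_a(x)$ is holomorphic in $a$.

Every point of $\mathcal T_\sigma$ with real part $x$ is of the form $\gamma(x)+ib$ with $b\in\mathbb R^D$, $|b|<2\rho$. The last statement therefore follows from Lemma A.2 applied to $\phi_{ib}$. $\square$

**Proposition 5.2.** *For $\phi$ in a small ball of $\mathcal F_\sigma$ there is $u(\phi)\in\mathcal B_\sigma$ such that $u(\phi)\circ\gamma=U(\phi\circ\gamma)$. The map $\phi\mapsto u(\phi)$ is holomorphic, and $\|u(\phi)\|_{\mathcal B_\sigma}\leq C\|\phi\|_\sigma$.*

**Proof.** Let $v_a=U(\phi_a)$ for $|a|<2\rho$. It is holomorphic in $(a,\phi)$ with values in $\mathcal X^m\subset C^2(\mathbb R^D)$. We apply $\partial_{a^\mu}$ and $\tilde\partial_\mu$ to the equation $v_a=\phi_a+\mathcal G\mathcal N(v_a)$. We have
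$$\partial_{a^\mu}\phi_a=\tilde\partial_\mu\phi_a,\qquad\tilde\partial_\mu\mathcal N(v_a)=\mathcal N'(v_a)\tilde\partial_\mu v_a .$$
By Prop. 3.2 (3), the function $h=\partial_{a^\mu}v_a-\tilde\partial_\mu v_a\in\mathcal X^0$ thus satisfies $h=\mathcal G\mathcal N'(v_a)h$. For small $\phi$ it vanishes by (4.3), that is,
$$\partial_{a^\mu}v_a=\tilde\partial_\mu v_a. \tag{5.1}$$

The map $(x,b)\mapsto\zeta=\gamma(x)+ib$, for $b\in\mathbb R^D$ with $|b|<2\rho$, is a diffeomorphism onto an open set containing $\mathcal T_\sigma$. We define $u(\zeta)=v_{ib}(x)$. The $D$ independent vector fields $\partial_{b^\mu}-i\tilde\partial_\mu$ annihilate all the $\zeta^\nu$, so they span the antiholomorphic tangent space. By (5.1) they annihilate $u$, so $u$ is holomorphic.

It follows that $(\partial^\alpha u)(\gamma(x)+ib)=\tilde\partial^\alpha v_{ib}(x)$. Lemma A.2 gives
$$\|u\|_{\mathcal B_\sigma}\leq C\sup_b\|v_{ib}\|_{\mathcal X^m}\leq C\|\phi\|_\sigma .$$
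Finally $u(\zeta)$ is holomorphic in $\phi$ for each $\zeta$, so the bounded map $\phi\mapsto u\in\mathcal B_\sigma$ is holomorphic. $\square$

### 5.2. Deformation of the contour

**Lemma 5.3.** *Let $\phi\in\mathcal F_\sigma$, let $u$ be in a small ball of $\mathcal B_\sigma$, and let $v=u\circ\gamma$. Then $\mathcal N(v)\in\mathcal Y^0$, and*
$$u=\phi+GJ(u)\ \text{ on }\mathbb R^D\quad\Longleftrightarrow\quad v=\phi\circ\gamma+\mathcal G\mathcal N(v).$$

**Proof.** Write $(\tilde A,\tilde B,\tilde J)=(A(u),B(u),J(u))\circ\gamma$. Then $\mathcal N(v)=(\tilde A,\tilde B)$, which belongs to $\mathcal Y^0$ by (2.3) and (2.4). We have
$$\tilde\partial_\mu(\chi_R\tilde A^\mu)+\chi_R\tilde B=\chi_R\tilde J+\tilde A^\mu\tilde\partial_\mu\chi_R .$$
The right hand side tends pointwise to $\tilde J$ as $R\to\infty$. It is bounded by $C\langle x\rangle^{-2p}q^{-2}$, because $|\tilde\partial\chi_R|\leq C\langle x\rangle^{-1}\leq Cq^{-1}$. By (2.3), dominated convergence and Lemma A.1, it converges in $L^1\dot H^{-1/2}$. Prop. 3.2 then gives $\mathcal G\mathcal N(v)=\tilde G\tilde J$.

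Let $\varphi$ be a function on $\mathbb R^n$ with $\hat\varphi\in C_{\rm c}^\infty(\mathbb R^n\setminus\{0\})$. The function
$$h(\tau,\tau')=\int J(u)(\tau',\mathrm x)\,\big(\omega^{-1}e^{-i\tau\omega}\varphi\big)(\mathrm x)\,d\mathrm x$$
is holomorphic for $|\operatorname{Im}\tau|<2\rho$, $|\operatorname{Im}\tau'|<\rho$. By Lemma 2.3 it is $O(\langle\operatorname{Re}\tau'\rangle^{-9/8})$ there. For $|\operatorname{Im}\tau|<\rho$ we set
$$H(\tau)=\int(u-\phi)(\tau,\mathrm x)\varphi(\mathrm x)\,d\mathrm x-\frac i2\int_{-\infty}^\tau h(\tau-\tau',\tau')\,d\tau'-\frac i2\int_\tau^{+\infty}h(\tau'-\tau,\tau')\,d\tau' .$$
The last two integrals are taken along any graph of bounded slope in the strip passing through $\tau$. By Cauchy's theorem they do not depend on this choice, and $H$ is holomorphic.

On $\mathbb R$, the function $H$ is the pairing of $\varphi$ with $u-\phi-GJ(u)$. On the curve $z(\mathbb R)$, it is the pairing of $\varphi$ with $v-\phi\circ\gamma-\tilde G\tilde J$. It vanishes on one of these curves if and only if it vanishes on the other.

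At a fixed time, each of the two differences is the sum of a function tending to $0$ at infinity and an element of $\dot H^{1/2}\subset L^{2n/(n-1)}$. If it is annihilated by all $\varphi$, it is a polynomial, hence zero. This proves the equivalence. $\square$

### 5.3. Solution of the Feynman problem

**Theorem 5.4.** *Assume Hypothesis 2.1. There exist $\epsilon,\delta,C>0$ with the following properties.*

1. *For $\|\phi\|_\sigma<\epsilon$, the field $u(\phi)$ of Prop. 5.2 is the unique solution of (1.4) with $\|u\|_{\mathcal B_\sigma}<\delta$.*
2. *For every $\phi\in\mathcal F_\sigma$ the recursion (1.5) is well defined, with $J_k\in L^1\dot H^{-1/2}$ and*
$$\|u_k\|_{\mathcal B_\sigma}\leq C^k\|\phi\|_\sigma^k,\qquad|J_k|\leq C^k\|\phi\|_\sigma^k\,\langle x\rangle^{-2p}q^{-2}.$$
3. *For $\|\phi\|_\sigma<\epsilon$ we have $u(\phi)=\sum_ku_k$ in $\mathcal B_\sigma$.*

**Proof.** We first choose $\delta$ so that Lemma 5.3 applies and $[u\circ\gamma]\leq\delta_0$ whenever $\|u\|_{\mathcal B_\sigma}<\delta$. We then choose $\epsilon$ so that $u(\phi)$ lies in this ball. By Props. 4.2 and 5.2 and Lemma 5.3, $u(\phi)$ solves (1.4).

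Let $u,u'$ be two solutions in the ball, and let $v,v'$ be their restrictions to the contour. Lemma 5.3 gives $v-v'=\mathcal G(\mathcal N(v)-\mathcal N(v'))\in\mathcal X^0$. So $v=v'$ by (4.3), and $u=u'$ by analytic continuation. This proves (1).

We now expand $u(\lambda\phi)$ and $J(u(\lambda\phi))$ in powers of $\lambda$ for $|\lambda|\,\|\phi\|_\sigma<\epsilon$, using Prop. 5.2 and Lemma 2.3. The second series converges in $L^1\dot H^{-1/2}$, on which $G$ is bounded. Comparing coefficients in (1.4) shows that they obey (1.5). Cauchy's inequalities give the bounds in (2), and $\lambda=1$ gives (3). $\square$

## 6. Amplitudes and Einstein metrics

In this last section we deduce Thms. 1.1 and 1.2.

### 6.1. The generating functional

**Theorem 6.1.** *Assume Hypothesis 2.1. Then $S$ is holomorphic and bounded on the ball $\|\phi\|_\sigma<\epsilon$, and its Taylor series is $\sum_{N\geq3}\mathcal M_N(\phi,\dots,\phi)/N!$. The bound in Thm. 1.2 (1) holds, and*
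$$\mathcal M_N(\psi,\phi,\dots,\phi)=(N-1)!\int(\psi|J_{N-1})\,dx,\qquad\psi,\phi\in\mathcal F_\sigma. \tag{6.1}$$

**Proof.** Let $u=u(\phi)$, $J=J(u)$ and $h=u-\phi=GJ$, so that
$$S(\phi)=\int\big(\mathcal L_{\rm int}(u)-\tfrac12(h|J)\big)\,dx .$$
We have $h\in\mathcal B_\sigma$ by Lemma 5.1. By (2.3) and Lemma 2.3, the integrand is a bounded holomorphic function of $\phi$ with values in $L^1(\mathbb R^D)$.

Let a dot denote the derivative with respect to $\phi$ in the direction $\psi$. The variation of $\mathcal L_{\rm int}$ is $(\dot u|J)$ plus the divergence of a vector field which is $O(\langle x\rangle^{-3p}q^{-1})$. Inserting $\chi_R$ and using $|\partial\chi_R|\leq Cq^{-1}$ and (2.3), we see that this divergence integrates to zero. Hence
$$\dot S=\int\big((\psi+\dot h|J)-\tfrac12(\dot h|J)-\tfrac12(h|\dot J)\big)\,dx .$$
Since $G$ is symmetric, $\int(h|\dot J)\,dx=\int(J|G\dot J)\,dx=\int(\dot h|J)\,dx$. Therefore
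$$dS(\phi)\psi=\int\big(\psi\,\big|\,J(u(\phi))\big)\,dx .$$
We expand both sides in $\phi$ and use $S(0)=0$. This gives $\mathcal M_N=d^NS(0)$ and (6.1).

By Cauchy's inequalities, $|\mathcal M_N(\phi,\dots,\phi)|\leq CN!\,\epsilon^{-N}\|\phi\|_\sigma^N$. Passing to distinct arguments by polarization costs at most a factor $N^N/N!\leq e^N$. $\square$

### 6.2. The gauge condition

We now return to the Lagrangian (1.2).

**Proposition 6.2.** *If $\phi\in\mathcal F_\sigma$ is transverse, then $\partial_\mu u_k^{\mu\nu}=0$ and $\partial_\mu J_k^{\mu\nu}=0$ for all $k$. If moreover $\|\phi\|_\sigma<\epsilon$, then $u(\phi)$ satisfies $W=0$ and $\mathrm{Ric}(g)=0$ on $\mathcal T_\sigma$.*

**Proof.** Let $W_k^\nu=\partial_\mu u_k^{\mu\nu}$, so that $W_1=0$. Let $k\geq2$ and assume that $W_j=0$ for $j<k$. By (2.2), the metric $g_\lambda$ associated to $u(\lambda\phi)$ satisfies
$$2\mathrm{Ric}(g_\lambda)_{\mu\nu}=-\lambda^k\big(\partial_\mu W_{k\nu}+\partial_\nu W_{k\mu}\big)+O(\lambda^{k+1}),$$
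locally uniformly with all derivatives. The contracted Bianchi identity
$$g_\lambda^{\alpha\mu}\big(\nabla_\alpha\mathrm{Ric}_{\mu\nu}-\tfrac12\nabla_\nu\mathrm{Ric}_{\alpha\mu}\big)=0$$
holds for complex metrics. Since $g_0=\eta$, its coefficient of $\lambda^k$ gives $\Box W_k=0$. From $J_k=-\Box u_k$ we deduce that $\partial_\mu J_k^{\mu\nu}=0$.

The operator $G$ commutes with real translations. For every $\varphi\in C_{\rm c}^\infty(\mathbb R^D)$ we therefore have
$$\varphi*W_k^\nu=(\partial_\mu\varphi)*GJ_k^{\mu\nu}=G\big((\partial_\mu\varphi)*J_k^{\mu\nu}\big)=0 .$$
So $W_k=0$, which completes the induction. Summing over $k$ gives $W=0$, and (2.2) gives $\mathrm{Ric}(g)=0$. Both identities extend from $\mathbb R^D$ to $\mathcal T_\sigma$ by analyticity. $\square$

### 6.3. Allowability

By [KS, Def. 2.1], a complex metric is *allowable* if, in every degree $j\geq0$, the quadratic form $\alpha\mapsto\alpha\wedge*\alpha$ on real $j$-forms has positive definite real part. In coordinates this form has the matrix $(\det g)^{1/2}\Lambda^j(g^{-1})$, where the square root has positive real part.

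**Lemma 6.3.** *If $\|u\|_{\mathcal B_\sigma}$ is small enough, then $\gamma^*g$ is allowable at every point.*

**Proof.** We have $\gamma^*\eta=g_\theta:=(\theta+i)^2dt^2+d\mathrm x^2$, with $(\det g_\theta)^{1/2}=\theta+i$. The matrices above are diagonal for $g_\theta$, with entries $\theta+i$ or $(\theta+i)^{-1}$. Their real parts are at least $\theta/2$.

If we use the square root with positive imaginary part, these matrices are Lipschitz functions of the metric near the compact set $\{g_\theta:0\leq\theta\leq1\}$. Since $p\geq\frac54$, we have $|\gamma^*g-g_\theta|\leq C\theta\|u\|_{\mathcal B_\sigma}$. For small $u$ the real parts thus remain at least $\theta/4$. The case $j=0$ shows that the chosen root has positive real part. $\square$

### 6.4. Proof of the main theorems

**Proof of Thm. 1.1.** Existence and statement (2) follow from Thm. 5.4 and Prop. 6.2. If $u$ is any field as in (1), then $-\Box u=J(u)$ by (2.2), so $u$ solves (1.4). Uniqueness therefore follows from Thm. 5.4 (1). After decreasing $\epsilon$, statement (3) is Lemma 6.3. $\square$

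**Proof of Thm. 1.2.** Statements (1) and (2) are contained in Thm. 6.1. For (3), note that $(T\psi)_{\mu\nu}=\partial_\mu Y_\nu+\partial_\nu Y_\mu$. If $\phi$ is transverse, (6.1) and Prop. 6.2 give
$$\mathcal M_N(\psi,\phi,\dots,\phi)=2(N-1)!\int\partial_\mu\big(Y_\nu J_{N-1}^{\mu\nu}\big)\,dx .$$
The vector field $Y_\nu J_{N-1}^{\mu\nu}$ and its divergence are integrable by Lemma 5.1, Thm. 5.4 (2) and (2.3). So the integral vanishes. Polarization in $\phi$, within the space of transverse wave packets, completes the proof. $\square$

## Appendix A. Weighted inequalities

We prove here the two inequalities involving the weight $w$. The second one adapts the Klainerman–Sobolev inequality [Kl] to the contour.

**Lemma A.1.** *Uniformly in $t$, we have*
$$\|w^{-1}f\|_{L^2(\mathbb R^n)}\leq C\|f\|_{\dot H^{1/2}},\qquad\|f\|_{\dot H^{-1/2}}\leq C\|wf\|_{L^2(\mathbb R^n)}.$$

**Proof.** Since $\dot H^{2/3}\subset H^{2/3}_{\rm loc}$, the trace theorem bounds the $L^2$ norm of $f$ on the unit sphere by $C\|f\|_{\dot H^{2/3}}$. By scaling,
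$$\int_{|\mathrm x|=r}|f|^2\,dS\leq Cr^{1/3}\|f\|^2_{\dot H^{2/3}} .$$
We multiply by $w^{-8/3}\leq r^{-1/3}q^{-4/3}$ and integrate in $r$. This gives $\|w^{-4/3}f\|_{L^2}\leq C\|f\|_{\dot H^{2/3}}$. Interpolation with the identity of $L^2$, with parameter $\frac34$, yields the first inequality. The second is its dual. $\square$

**Lemma A.2.** *For every multi-index $\alpha$ and almost every $x$,*
$$|\tilde\partial^\alpha v(x)|\leq C_\alpha\langle x\rangle^{-p}q^{-|\alpha|}\|v\|_{\mathcal X^{n+|\alpha|}}.$$

**Proof.** The identity $Q(x)\partial_\mu=x_\mu x^\nu\partial_\nu+x^\nu\Omega_{\nu\mu}$ remains true with $x,\partial$ replaced by $\gamma(x),\tilde\partial$. We have
$$|Q(\gamma(x))|=|r-z(t)|\,|r+z(t)|\geq\big||t|-r\big|\,(|t|+r),\qquad|\gamma(x)|\leq\sqrt2\,(|t|+r).$$
Since the $\tilde\partial_\mu$ are among the $\tilde Z$, it follows that $q|\tilde\partial v|\leq C\sum_Z|\tilde Zv|$. By induction and the commutation relations,
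$$q^{|\alpha|}|\tilde\partial^\alpha v|\leq C\sum_{|I|\leq|\alpha|}|\tilde Z^Iv|. \tag{A.1}$$
It thus suffices to treat $\alpha=0$.

Fix $x=(t,\mathrm x)$, let $q,r,w$ denote the values at this point, and note that $q\leq\langle x\rangle\leq2q+2r$. We distinguish two cases.

- If $r\leq q$, let $\mathcal O\subset\mathbb R^n$ be the ball of center $\mathrm x$ and radius $q/2$. We apply the rescaled Sobolev inequality on $\mathcal O$, with at most $n$ derivatives $q\partial_j$, and use $\langle x\rangle\leq4q$.
- If $r>q$, let $\mathcal O=\{\mathrm x':||\mathrm x'|-r|<q/2\}$. We apply the Sobolev inequality in the radial variable, with at most one derivative $q\partial_r$, and the one on the sphere, with at most $n-1$ rotations. We use $|\mathrm x'|\geq\langle x\rangle/8$ on $\mathcal O$.

In both cases the weights $q$ and $w$ are comparable on $\{t\}\times\mathcal O$ to their values at $x$. Using (A.1) we obtain
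$$\langle x\rangle^{n-1}q\,|v(x)|^2\leq C\sum_{|I|\leq n}\int_{\mathcal O}|\tilde Z^Iv(t,\mathrm x')|^2\,d\mathrm x'\leq Cw^2\|v\|^2_{\mathcal X^n}.$$
Since $w^2=\langle x\rangle^{1/4}q$, this is the required bound. $\square$
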